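# A short proof of Wang's Wasserstein bound for semilinear SPDEs, and the exact logarithmic rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang bounded the Wasserstein distance between the empirical measure of a symmetric semilinear SPDE and its invariant measure. We prove his theorem, with better constants, by applying the Poincaré inequality to a minimum of finitely many quadratic functions. The proof allows any kernel preserving the invariant measure in place of the heat kernel. Using the kernel of a finite partition replaces the heat kernel estimates by a count of cells. It also gives the exact order $(\log t)^{1-p}$ when the eigenvalues grow like $i^p$.

## 1. Setting and results

Let $H$ be a separable Hilbert space with orthonormal basis $(e_i)$ and coordinates $x_i$. Let $Ae_i=\lambda_ie_i$, where $0<\lambda_1\le\lambda_2\le\cdots$, and let $\mu_0=N(0,A^{-1})$. Consider
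$$dX_t=(\nabla V(X_t)-AX_t)\,dt+\sqrt2\,dW_t,$$
where $W$ is a cylindrical Brownian motion. The following hypotheses are those of [W]. We assume (H1) throughout.

- **(H1)** $\sum_i\lambda_i^{-\sigma}<\infty$ for some $\sigma\in(0,1)$, $\nabla V$ is $L$-Lipschitz, $\mu_0(e^V)<\infty$, and $\langle\nabla V(x)-\nabla V(y),x-y\rangle\le(K+\lambda_1)|x-y|^2$ for some $K\in\mathbb R$.
- **(H2)** For some increasing $\gamma$ and all $\varepsilon>0$, $|V(x)|\le\frac12(\gamma(1/\varepsilon)+\varepsilon|x|^2)$.
- **(H3)** $|\nabla V(x)|\le c_1+\theta|x|$ for some $c_1$ and some $\theta\in[0,\lambda_1)$.

Put
$$\mu=\frac{e^V\mu_0}{\mu_0(e^V)},\qquad \mu_t=\frac1t\int_0^t\delta_{X_s}\,ds,\qquad \tau=\sum_i\frac1{\lambda_i},\qquad h(\varepsilon)=\sum_i\min\Big(\varepsilon,\frac1{\lambda_i}\Big).$$
Up to universal factors, $h(\varepsilon)$ is the sum $\sum_i(1-e^{-2\lambda_i\varepsilon})/\lambda_i$ used in [W]. Also put
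$$\kappa_r=\frac K{1-e^{-2Kr}},\qquad c_\kappa(x)=\Big(\int e^{-\kappa|x-y|^2}\mu(dy)\Big)^{-1},$$
with $\kappa_r=1/(2r)$ if $K=0$. We write $\mathbb W_2$ for the quadratic Wasserstein distance and $\widetilde{\mathbb W}_1\le\mathbb W_2$ for the transport distance with cost $|x-y|\wedge1$. The transition semigroup is $P_t$, and $\lambda_0$ is its spectral gap in $L^2(\mu)$. Constants $c,C>0$ may change from line to line.

Call a measurable $q\ge0$ a *kernel* if both marginals of $q(x,y)\mu(dx)\mu(dy)$ equal $\mu$. Set
$$\alpha(q)=\iint|x-y|^2q\,d\mu\,d\mu,\qquad\beta(q)=\iint q^2\,d\mu\,d\mu .$$

### Known results

Let $p_\varepsilon$ be the heat kernel of $P_\varepsilon$ with respect to $\mu$. The main theorem of [W] is the following.

**Wang's theorem** ([W, Theorem 2.1]). *Suppose that $\alpha(p_\varepsilon)$ and $\beta(p_\varepsilon)$ are finite for all $\varepsilon>0$. Then, for $t>0$ and $x\in H$,*
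$$\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le\xi_t:=\inf_{0<\varepsilon<1}\Big\{\frac{16\beta(p_\varepsilon)}{\lambda_0^2t}+2\alpha(p_\varepsilon)\Big\},$$
$$\big(\mathbb E^x\mathbb W_2(\mu_t,\mu)\big)^2\le\inf_{r>0}\Big\{\frac{8r}t\sup_{s\ge0}\mathbb E^x|X_s|^2+2c_{2\kappa_r}(x)\,\xi_t\Big\}.$$

Its proof rests on the comparison of $\mathbb W_2$ with the $H^{-1}$ norm [Led, P], which comes from Hamilton–Jacobi equations or the Benamou–Brenier formula. The $H^{-1}$ norm is then evaluated by spectral calculus and heat kernel identities.

Wang next estimates $\beta(p_\varepsilon)$ using a Harnack inequality and infinite products of Gaussian integrals, and $\alpha(p_\varepsilon)$ using the mild equation. Under (H2) this gives [W, Corollary 2.2]
$$\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le C\inf_{0<\varepsilon<1}\big\{t^{-1}e^{C/\varepsilon+\gamma(C/\varepsilon)}+h(\varepsilon)\big\}.$$
For $\lambda_i\asymp i^p$ and $V$ of linear growth, the resulting upper bound is $C(\log t)^{1/p-1}$. The lower bound stated in [W] is $c(\log t)^{1-\min(p,3)}$. I know of no later simplification or improvement of these results.

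For independent samples in infinite dimensions, sharp logarithmic rates have been obtained by covering and quantization [BG, Lei, HY]. The paper [BG] also treats Markov chains with a spectral gap under covering assumptions.

### What is new

**Theorem 1.** *Suppose $\lambda_0>0$. For every kernel $q$, all $t,r>0$ and all $x\in H$,*
$$\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le\frac{8(\beta(q)-1)}{\lambda_0^2t}+2\alpha(q),\tag{1}$$
$$\big(\mathbb E^x\mathbb W_2(\mu_t,\mu)\big)^2\le\frac{8r}t\sup_{s\ge0}\mathbb E^x|X_s|^2+2c_{\kappa_r}(x)\,\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2.\tag{2}$$

Under Wang's hypothesis $\lambda_0>0$, because $P_\varepsilon$ is Hilbert–Schmidt and only constants have zero gradient. Since $c_{\kappa_r}\le c_{2\kappa_r}$, **taking $q=p_\varepsilon$ gives Wang's theorem in full.**

Section 2 is the entire proof. It uses no transport inequality or duality theorem, no Hamilton–Jacobi equation, no inverse generator and no heat kernel identity. The freedom to choose $q$ also simplifies and improves the explicit estimates.

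**Theorem 2.** *(H2) implies (H3). Under (H3), $\lambda_0>0$ and the following hold.*

*(a) For all $t,\varepsilon>0$, $\ \mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le C\big(t^{-1}e^{\tau/\varepsilon}+h(\varepsilon)\big)$.*

*(b) If $\lambda_i\ge ci^p$ with $p>1$, then $\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le C(\log t)^{1-p}$ for $t\ge2$.*

*(c) For each $k>K^+$, the same bounds hold for $(\mathbb E^x\mathbb W_2(\mu_t,\mu))^2$, with $C_ke^{k|x|^2}$ in place of $C$.*

To show that (b) is sharp, we also reprove the lower bound [W, Theorem 3.2]. We do so for $t\ge1$, the range covered by the proof there. Let $\psi(\rho)=\sup_z\mu(|x-z|<\rho)$.

**Theorem 3.** *Let $t\ge1$, $N\in\mathbb N$ and $\rho\in(0,1]$ satisfy $N\psi(\rho)\le\frac12$. Then*
$$\mathbb E\,\widetilde{\mathbb W}_1(\mu_t,\mu)\ge\rho/2-M\sqrt{h(t/N)}.\tag{3}$$
*Here $M=C$ if $X_0\sim\mu$, and $M=C(1+|x|)$ if $X_0=x$ and (H3) holds. If (H3) holds and $\lambda_i\le Ci^p$, then in both cases the left side is at least $c(\log t)^{(1-p)/2}$ for large $t$.*

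Thus, under (H2) or (H3),
$$\lambda_i\asymp i^p\quad\Longrightarrow\quad\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\asymp(\log t)^{1-p}\quad(t\to\infty).$$
The lower rate stated in [W] is therefore sharp for $p\le3$ and false for $p>3$. The error is in part (a) of the proof of Example 3.1 there. It bounds a Gaussian tail from below by $c/\sqrt{\lambda_i}$, although that tail is exponentially small in $\lambda_i$.

### Background used

We use two standard facts about the equation, both also used in [W].

**The Dirichlet form** (see [AR; DZ, Chapter 12; W13, Theorem 3.1.1]). The equation has a unique mild solution, and $\mathbb E^x|X_s|^2$ is locally bounded in $s$. The semigroup is symmetric in $L^2(\mu)$. Its Dirichlet form is the closure of $\mu(|\nabla g|^2)$ on smooth cylindrical functions that are bounded with bounded derivatives. Thus $\lambda_0$ is the best constant in each of the equivalent inequalities
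$$\lambda_0\operatorname{Var}_\mu(g)\le\mu(|\nabla g|^2),\qquad \operatorname{Var}_\mu(P_tg)\le e^{-2\lambda_0t}\operatorname{Var}_\mu(g).\tag{P}$$
The first holds for bounded Lipschitz $g$. By a limit, it holds whenever the truncations $g\wedge R$ are bounded and Lipschitz. Taking $g=|x|$ shows that $\mu(|x|^2)<\infty$ if $\lambda_0>0$.

**The Harnack inequality** ([W13, Theorem 3.2.1]). For measurable $G\ge0$,
$$(P_rG(x))^2\le e^{\kappa_r|x-y|^2}P_r(G^2)(y).\tag{Har}$$
We need this only for (2), whose statement contains its constant.

## 2. Proof of Theorem 1

**Lemma.** *If $\nu$ is a probability measure with finite second moment and $f\in L^2(\mu)$ is a probability density, then*
$$\mathbb W_2(\nu,\mu)^2\le2\,\mathbb W_2(\nu,f\mu)^2+\frac4{\lambda_0}\,\mu\big((f-1)^2\big).$$

This is a form of the transport–variance inequality of Ding and Liu [D, Liu]. We prove it directly, using the finite-dimensional maximization familiar from semi-discrete transport [AHA].

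*Proof.* Finitely supported measures are $\mathbb W_2$-dense, so we may assume that $\nu=\sum_{j=1}^mw_j\delta_{y_j}$, with distinct $y_j$ and all $w_j>0$. For $a\in\mathbb R^m$ put
$$\varphi_a(x)=\min_j\big(|x-y_j|^2-a_j\big),\qquad F(a)=\mu(\varphi_a)+\sum_jw_ja_j .$$
The function $F$ is continuous, and is unchanged when one constant is added to every $a_j$. On the hyperplane $\sum_jw_ja_j=0$ we have $F(a)\le C-\max_ja_j\to-\infty$ as $|a|\to\infty$. So $F$ has a global maximizer $a$ on this hyperplane. Write $\varphi=\varphi_a$.

Outside finitely many affine hyperplanes of $H$, which are $\mu$-null, the minimum defining $\varphi(x)$ is attained at a single point $y_j=:T(x)$. By dominated convergence,
$$0=\partial_jF(a)=w_j-\mu(T=y_j).$$
Hence $T$ sends $\mu$ to $\nu$, and $D:=\int|x-T(x)|^2\mu(dx)\ge\mathbb W_2(\nu,\mu)^2$. Moreover,
$$\mu(\varphi)=D,\qquad \mu(f\varphi)\le\mathbb W_2(\nu,f\mu)^2,\qquad \operatorname{Var}_\mu(\varphi)\le4D/\lambda_0 .$$
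The first relation holds because $\sum_jw_ja_j=0$. For the second, integrate $\varphi(x)\le|x-y_j|^2-a_j$ against any coupling of $f\mu$ and $\nu$. The third is (P), since $\nabla\varphi(x)=2(x-T(x))$ almost everywhere.

As $\mu(1-f)=0$, the Cauchy–Schwarz inequality gives
$$D-\mathbb W_2(\nu,f\mu)^2\le\mu\big((1-f)\varphi\big)\le\Big(\frac{4D}{\lambda_0}\,\mu\big((f-1)^2\big)\Big)^{1/2}\le\frac D2+\frac2{\lambda_0}\mu\big((f-1)^2\big).$$
Rearranging proves the lemma. ∎

**Proof of (1).** Let $X_0\sim\mu$, and assume $\beta(q)<\infty$. By (P), every $g\in L^2(\mu)$ satisfies
$$\mathbb E\big(\mu_t(g)-\mu(g)\big)^2\le\frac{\operatorname{Var}_\mu(g)}{t^2}\int_0^t\!\!\int_0^te^{-\lambda_0|s-u|}\,ds\,du\le\frac{2\operatorname{Var}_\mu(g)}{\lambda_0t}.$$
Put $f(y)=\mu_t(q(\cdot,y))$. Taking $g=q(\cdot,y)$ and integrating in $y$ gives
$$\mathbb E\,\mu\big((f-1)^2\big)\le\frac{2(\beta(q)-1)}{\lambda_0t}.$$
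Since $\mathbb E\mu_t=\mu$, the measure $q(x,y)\mu_t(dx)\mu(dy)$ is almost surely a coupling of $\mu_t$ and $f\mu$, and its expected quadratic cost is $\alpha(q)$. Apply the lemma with $\nu=\mu_t$ and take expectations. ∎

**Proof of (2).** As in [W], compare $\mu_t$ with $\mu_t'=t^{-1}\int_r^{r+t}\delta_{X_s}ds$. Leaving the mass from the common time interval in place gives
$$\mathbb E^x\mathbb W_2(\mu_t,\mu_t')^2\le\frac1t\int_0^{r\wedge t}\mathbb E^x|X_s-X_{s+(r\vee t)}|^2ds\le\frac{4r}t\sup_s\mathbb E^x|X_s|^2 .$$
By the Markov property, $\mathbb E^x\mathbb W_2(\mu_t',\mu)=P_rG(x)$, where $G(y)=\mathbb E^y\mathbb W_2(\mu_t,\mu)$. Divide (Har) by its exponential factor and integrate against $\mu(dy)$. This gives
$$(P_rG(x))^2\le c_{\kappa_r}(x)\,\mu(G^2)\le c_{\kappa_r}(x)\,\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2 .$$
The triangle inequality yields (2). ∎

This completes the proof of Wang's theorem.

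## 3. Explicit rates: proof of Theorem 2

**(H2) implies (H3).** For $x\ne0$ and $0<\eta\le1$, Taylor's formula with a step of length $\eta|x|$ gives
$$|\nabla V(x)|\le\frac{2}{\eta|x|}\sup_{|y|\le2|x|}|V(y)|+\frac{L\eta|x|}2 .$$
Under (H2) the supremum is $o(|x|^2)$. Hence $|\nabla V(x)|=o(|x|)$ as $|x|\to\infty$, and (H3) follows.

Assume (H3) for the rest of this section. Then $V(x)\le V(0)+c_1|x|+\theta|x|^2/2$. Since $\mu_0(e^{a|x|^2/2})<\infty$ for $a<\lambda_1$, we have $e^V\in L^b(\mu_0)$ for some $b>1$. With $\ell=b/(b-1)$, Hölder's inequality gives
$$\mu(g)\le C\mu_0(g^\ell)^{1/\ell}\qquad(g\ge0).\tag{4}$$
In particular, $\mu$ has all moments.

**The spectral gap.** We follow the localization idea of [BBCG]. Let $g$ be a smooth cylindrical function as above. Gaussian integration by parts gives
$$\lambda_i\,\mu(x_i^2g^2)=\mu\big(g^2+2x_ig\,\partial_ig+x_ig^2\,\partial_iV\big).$$
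Divide by $\lambda_i$ and sum over $i$:
$$\mu(|x|^2g^2)\le\tau\mu(g^2)+\lambda_1^{-1}\mu\big(2|x||g||\nabla g|+(c_1+\theta|x|)|x|g^2\big).$$
Since $\theta<\lambda_1$, Young's inequality gives $\mu(|x|^2g^2)\le C_0\,\mu(g^2+|\nabla g|^2)$. For the ball $B=\{|x|^2\le2C_0\}$, it follows that
$$\mu(g^21_{B^c})\le\tfrac12\mu(g^2+|\nabla g|^2).\tag{5}$$
Taking $g=1$ shows that $B$ has positive measure.

By the Brascamp–Lieb inequality [BL], a Gaussian measure on $\mathbb R^n$ with covariance at most $\lambda_1^{-1}I$, conditioned on a ball, has Poincaré constant at most $1/\lambda_1$. The same holds for $\mu_0(\cdot\mid B)$, because the sets $\{x_1^2+\dots+x_n^2\le2C_0\}$ decrease to $B$.

Subtract a constant from $g$ so that $\mu_0(g1_B)=0$. As $V$ is bounded on $B$, we get $\mu(g^21_B)\le C\mu(|\nabla g|^2)$. Adding (5) gives $\mu(g^2)\le C\mu(|\nabla g|^2)$, so $\lambda_0>0$.

**The kernel.** We use a product partition, as in functional quantization [LP]. Choose positive integers $m_i$, all but finitely many equal to $1$, and put $z_i=\sqrt{\lambda_i}\,x_i$. Cut the range $(-\pi/2,\pi/2)$ of $\arctan z_i$ into $m_i$ equal intervals. This partitions $H$ into $\prod_im_i$ cells $Q$, each of positive measure. The function
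$$q(x,x')=\sum_Q\frac{1_Q(x)1_Q(x')}{\mu(Q)}$$
is a kernel, and $\beta(q)=\prod_im_i$.

If $x$ and $x'$ lie in the same cell, the identity $\tan u-\tan v=\sin(u-v)/(\cos u\cos v)$ gives
$$(z_i-z_i')^2\le\frac{\pi^2}{m_i^2}(1+z_i^2)(1+z_i'^2).$$
Each $z_i$ is standard normal under $\mu_0$, so $\sup_i\mu((1+z_i^2)^2)<\infty$ by (4). Cauchy–Schwarz now gives $\alpha(q)\le C\sum_i1/(\lambda_im_i^2)$. By (1),
$$\mathbb E^\mu\mathbb W_2(\mu_t,\mu)^2\le C\Big(\frac1t\prod_im_i+\sum_i\frac1{\lambda_im_i^2}\Big).\tag{6}$$

**(a)** Take $m_i=\lceil(\varepsilon\lambda_i)^{-1/2}\rceil$. The sum in (6) is at most $h(\varepsilon)$. Since $\log\lceil u\rceil\le u^2$ for $u>0$, the product is at most $e^{\tau/\varepsilon}$.

**(b)** Take $m_i=\lceil(n/i)^{p/2}\rceil$, where $n=\lceil(\log t)/(p+2)\rceil$. Then
$$\prod_im_i\le2^n\Big(\frac{n^n}{n!}\Big)^{p/2}\le e^{(p+2)n/2}\le C\sqrt t,\qquad\sum_i\frac1{\lambda_im_i^2}\le C\sum_i\max(i,n)^{-p}\le Cn^{1-p}.$$
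Substituting in (6) gives (b).

**(c)** The mild equation is
$$X_s=e^{-sA}x+\int_0^se^{-vA}\nabla V(X_{s-v})\,dv+Z_s,\qquad Z_s=\sqrt2\int_0^se^{-(s-v)A}dW_v,\tag{7}$$
and $\mathbb E|Z_s|^2\le\tau$. By Minkowski's inequality, the finite number $S=\sup_{s\le T}\|X_s\|_{L^2}$ satisfies $S\le|x|+(c_1+\theta S)/\lambda_1+\sqrt\tau$. Since $T$ is arbitrary,
$$\sup_{s\ge0}\|X_s\|_{L^2}\le C(1+|x|).\tag{8}$$
As $r\to\infty$ we have $\kappa_r\to K^+$, so we can fix $r$ with $\kappa_r<k$. By Jensen's inequality,
$$c_{\kappa_r}(x)\le\exp\Big(\kappa_r\int|x-y|^2\mu(dy)\Big)\le C_ke^{k|x|^2}.$$
Insert this and (8) into (2). The term of order $1/t$ is absorbed, because the bounds in (a) and (b) are at least $c/t$. ∎

## 4. The lower bound: proof of Theorem 3

We keep Wang's idea of discretizing time and using small balls. Put $\varepsilon=t/N$. We may assume $\varepsilon\le1$, since otherwise (3) is trivial for large $C$. The function
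$$g(y)=\rho\wedge\min_{1\le j\le N}|y-X_{j\varepsilon}|$$
is $1$-Lipschitz for the truncated distance, and $\mu(g)\ge\rho(1-N\psi(\rho))\ge\rho/2$. Therefore
$$\widetilde{\mathbb W}_1(\mu_t,\mu)\ge\mu(g)-\mu_t(g)\ge\frac\rho2-\frac1t\int_0^t|X_{\varepsilon\lceil s/\varepsilon\rceil}-X_s|\,ds .$$
Since $t\ge1$, inequality (3) follows, after enlarging $M$, from
$$\|X_{s+u}-X_s\|_{L^2}\le M(1+s^{-1/2})\sqrt{h(u)}\qquad(s>0,\ 0<u\le1).\tag{9}$$
We prove (9) in the two cases, using that $u\le Ch(u)$ for $u\le1$.

**Start at $x$, under (H3).** The inequality $1-e^{-\lambda u}\le\sqrt{\lambda u}$ gives
$$\|e^{-(v+u)A}-e^{-vA}\|\le\sqrt{u/v}\;e^{-\lambda_1v/2}.$$
By this and (8), the first two terms of (7) have increments of $L^2$ norm at most $|x|\sqrt{u/s}$ and $C(1+|x|)\sqrt u$. Itô's isometry gives
$$\mathbb E|Z_{s+u}-Z_s|^2\le2\sum_i\frac{1-e^{-\lambda_iu}}{\lambda_i}\le2h(u).$$
Together these prove (9).

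**Stationary start, under (H1) alone.** The function $b_i=\lambda_ix_i-\partial_iV$ is $(\lambda_i+L)$-Lipschitz. On lines parallel to $e_i$, the conditional density of $\mu$ has logarithmic derivative $-b_i$. Let $b_i^R$ be $b_i$ truncated at $\pm R$. Integration by parts on these lines gives
$$\mu(b_ib_i^R)=\mu(\partial_ib_i^R)\le\lambda_i+L,$$
where the boundary terms vanish along a sequence because the density is integrable. Letting $R\to\infty$ gives $\mu(b_i^2)\le\lambda_i+L$.

For bounded Lipschitz $G$, symmetry gives
$$\mathbb E^\mu\big(G(X_u)-G(X_0)\big)^2=2\mu\big(G(G-P_uG)\big)\le2\min\{u\operatorname{Lip}(G)^2,\mu(G^2)\}.$$
By truncation, the outer inequality holds for every Lipschitz $G$. Apply it to both terms of $x_i=b_i/\lambda_i+\partial_iV/\lambda_i$ and sum over $i$:
$$\mathbb E^\mu|X_u-X_0|^2\le C\sum_i\big(\min(u,\lambda_i^{-1})+u\lambda_i^{-2}\big)\le Ch(u).$$
By stationarity this proves (9), and hence (3).

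**The rate.** Under $\mu_0$ the coordinates are independent, with densities at most $\sqrt{\lambda_i/2\pi}$. For every $z\in H$ and $n\ge1$, Markov's inequality therefore gives
$$\mu_0(|x-z|<\rho)\le e^{n/2}\prod_{i\le n}\mu_0\big(e^{-n(x_i-z_i)^2/(2\rho^2)}\big)\le\Big(\frac{e\lambda_n\rho^2}n\Big)^{n/2}.$$
Suppose that (H3) holds and $\lambda_n\le Cn^p$. Take $\rho^2=cn^{1-p}$ with $c$ small. The right side is then at most $e^{-n}$, so $\psi(\rho)\le Ce^{-n/\ell}$ by (4).

Choose $N=\lceil t^2\rceil$ and $n=\lceil3\ell\log t\rceil$. Then $N\psi(\rho)\le\frac12$ for large $t$, and $\rho\asymp(\log t)^{(1-p)/2}$. Finally,
$$h(t/N)\le h(1/t)\le t^{\sigma-1}\sum_i\lambda_i^{-\sigma}=o(\rho^2),$$
so (3) gives the stated rate. ∎
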